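\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\tr}{\operatorname{tr}}

\title{NONLOCAL GRAVITY: FORCED SYMMETRIES\\ AND AN EXACT KEPLER LAW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlinear field equations of the nonlocal gravity theory of Hehl and Mashhoon are shown to restrict spacetime in ways that do not depend on the form of the kernel. For conformally flat frames and the current constitutive law, the vacuum equations are integrated in every dimension $n\ge3$. If that law is invertible and $\Lambda=0$, each solution is flat, a plane wave or self-similar. A symmetry theorem of this type had been proposed only in two dimensions, where it was later found to fail. We then obtain an exact first integral for static spherical bodies with preferred observers at rest. It forces a Keplerian rotation curve outside the matter, whatever the constitutive law. More generally, the stationary linearized field of a body of any shape, with its effective dark matter, is not the weak-field limit of exact solutions with conserved matter. Exact plane waves with freely chosen shear do exist.
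\end{abstract}

\section{Introduction}

Relativity theory treats an accelerated observer as inertial at each instant. A field, however, can only be measured as an average over a spacetime region~\cite{BR}. Mashhoon has therefore argued that the measurements of accelerated observers should depend on their past and, in view of the link between inertia and gravitation, that gravity should have a memory too~\cite{Book}.

Nonlocal gravity (NLG), due to Hehl and Mashhoon~\cite{HM}, implements this idea. General relativity (GR) is written in teleparallel form, where it resembles the electrodynamics of a medium, and an integral over the past is added to its constitutive relation. In the linear approximation this integral surrounds every body with a halo of effective dark matter~\cite{Lin}, and the kernel has been fitted to galactic rotation curves~\cite{RM}. We are concerned here with the full nonlinear equations.

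The basic variable is the orthonormal frame $e_\mu{}^{\hat\alpha}$ of a family of preferred observers. We follow the conventions of Ref.~\cite{BM}: the signature is $(-,+,\dots,+)$, $c=1$, $\kappa=8\pi G$, hats mark frame indices, and a left superscript $0$ marks Levi-Civita quantities. The Weitzenb\"ock connection is $\Gamma^\lambda_{\mu\nu}=e^\lambda{}_{\hat\alpha}\,\partial_\mu e_\nu{}^{\hat\alpha}$, and its covariant derivative $\nabla_\mu$ acts on frame components as $\partial_\mu$. The torsion and the auxiliary torsion are
\begin{align}
C_{\mu\nu}{}^{\hat\alpha}&=\partial_\mu e_\nu{}^{\hat\alpha}-\partial_\nu e_\mu{}^{\hat\alpha},\qquad C_\alpha=-C_\alpha{}^\beta{}_\beta,\\
\fC_{\alpha\beta\gamma}&=\tfrac12(C_{\alpha\beta\gamma}+C_{\gamma\beta\alpha}-C_{\gamma\alpha\beta})+C_\alpha g_{\beta\gamma}-C_\beta g_{\alpha\gamma}.\label{aux}
\end{align}
Let a dot denote contraction on all three indices. The linear map $C\mapsto\fC$ is symmetric, since
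\begin{equation}\label{sym}
C'\cdot\fC=\tfrac12C'^{\alpha\beta\gamma}C_{\alpha\beta\gamma}+C'^{\alpha\beta\gamma}C_{\gamma\beta\alpha}-2C'^\alpha C_\alpha=C\cdot\fC'.
\end{equation}
For any tensor $H_{\mu\nu\rho}=-H_{\nu\mu\rho}$, set
\begin{equation}\label{E}
\cE_\mu{}^\nu[H]:=\frac{e_\mu{}^{\hat\gamma}}{\sqrt{-g}}\,\partial_\beta\big(\sqrt{-g}\,H^{\nu\beta}{}_{\hat\gamma}\big)-C_{\mu\rho\sigma}H^{\nu\rho\sigma}+\tfrac14\delta_\mu^\nu\,C\cdot H.
\end{equation}
Then $\cE_{\mu\nu}[\fC]$ is the Einstein tensor ${}^0G_{\mu\nu}$, and the sixteen equations of NLG read~\cite{Lin,BM}
\begin{equation}\label{FE}
\cE_{\mu\nu}[H]+\Lambda g_{\mu\nu}=\kappa T_{\mu\nu},\qquad H=\fC+N,
\end{equation}
with $T_{\mu\nu}$ symmetric. The nonlocality tensor $N$ is an average over the past of
\begin{equation}
X_{\mu\nu\rho}=\fC_{\mu\nu\rho}+\hat p\,(\check C_\mu g_{\nu\rho}-\check C_\nu g_{\mu\rho}).
\end{equation}
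Here $\hat p$ is a constant and $\check C_\mu$ is the dual of $C_{[\alpha\beta\gamma]}$; this term is omitted in dimensions $n\ne4$. The original constitutive law is
\begin{equation}\label{old}
N_{\mu\nu\rho}=-\int\Omega_{\mu\mu'}\Omega_{\nu\nu'}\Omega_{\rho\rho'}\,\cK(x,x')\,X^{\mu'\nu'\rho'}(x')\sqrt{-g(x')}\,d^nx',
\end{equation}
where $\Omega$ is the world function and $\cK$ is a causal scalar kernel. Puetzfeld, Obukhov and Hehl~\cite{POH} proposed a simpler law with the same linearization, which Mashhoon has since adopted~\cite{M22}:
\begin{equation}\label{new}
N_{\hat\mu\hat\nu\hat\rho}=\bK X_{\hat\mu\hat\nu\hat\rho},\qquad(\bK\varphi)(x):=\int\cK(x,x')\,\varphi(x')\sqrt{-g(x')}\,d^nx'.
\end{equation}
Unless otherwise stated, the frame and the tensor $N$ of a solution are smooth.

Little has been established beyond the linear regime. Bini and Mashhoon~\cite{BM} considered conformally flat spacetimes, found the 4D equations intractable, and concluded that in 2D a solution must have a Killing vector or a homothetic Killing vector. Mashhoon later pointed out that $\fC$ vanishes identically in 2D, so that the vacuum equations impose no condition there~\cite[App.~B]{M22}. In the same paper he wrote out Eq.~\eqref{new} for conformally flat frames in 4D, left the resulting equations unsolved, and argued that the de Sitter solution of GR does not satisfy them. References~\cite{POH,M22,TBM} report that no nontrivial exact solution of NLG is known.

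In this paper we first show that Eq.~\eqref{FE} carries four integrability conditions that are absent in GR (Section~2). We then prove that the conclusion of Bini and Mashhoon holds, in a stronger form, in every dimension $n\ge3$ (Section~3). The main idea is to read Eq.~\eqref{FE} as an overdetermined linear system for $H$, as they did for $N$ in 2D. Applied to isolated bodies, it gives an exact Kepler law (Section~4), while the integrability conditions obstruct the effective dark matter of the linear theory (Section~5). Section~6 constructs exact plane waves. Sections~2, 4 and~5 apply to both constitutive laws; Sections~3 and~6 use Eq.~\eqref{new}.

\section{Integrability Conditions}

Let $\cH^{\nu\rho}{}_{\hat\gamma}:=\sqrt{-g}\,H^{\nu\rho}{}_{\hat\gamma}$ and $J^\nu{}_{\hat\gamma}:=\partial_\rho\cH^{\nu\rho}{}_{\hat\gamma}$. Suppressing the summed frame index, we have
\begin{equation}
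\sqrt{-g}\,\cE_\mu{}^\nu=e_\mu J^\nu-C_{\mu\rho}\cH^{\nu\rho}+\tfrac14\delta_\mu^\nu\,C_{\alpha\beta}\cH^{\alpha\beta}.
\end{equation}
Now $\partial_\nu J^\nu=0$, and $\partial_{[\mu}C_{\nu\rho]}=0$ gives $\cH^{\nu\rho}\partial_\nu C_{\mu\rho}=\frac12\cH^{\nu\rho}\partial_\mu C_{\nu\rho}$. Hence
\begin{equation}
\partial_\nu\big(\sqrt{-g}\,\cE_\mu{}^\nu\big)=\Gamma^\lambda_{\mu\nu}e_\lambda J^\nu+\tfrac14\big(C_{\alpha\beta}\,\partial_\mu\cH^{\alpha\beta}-\cH^{\alpha\beta}\,\partial_\mu C_{\alpha\beta}\big).
\end{equation}
When the last term is expressed in frame components, the derivatives of the frame and of $\sqrt{-g}$ contribute $\Gamma^\lambda_{\mu\nu}(-C_{\lambda\rho}\cH^{\nu\rho}+\frac14\delta^\nu_\lambda C_{\alpha\beta}\cH^{\alpha\beta})$. Thus, for every $H$,
\begin{equation}
\frac1{\sqrt{-g}}\,\partial_\nu\big(\sqrt{-g}\,\cE_\mu{}^\nu\big)-\Gamma^\lambda_{\mu\nu}\cE_\lambda{}^\nu=\tfrac14\big(C\cdot\nabla_\mu H-H\cdot\nabla_\mu C\big).
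\end{equation}
On a solution $\cE_{\mu\nu}$ is symmetric. Then $\Gamma^\lambda_{\mu\nu}\cE_\lambda{}^\nu=\frac12\cE^{\lambda\nu}\partial_\mu g_{\lambda\nu}$, and the left side is ${}^0\nabla_\nu\cE_\mu{}^\nu$. On the right side $\fC$ drops out by Eq.~\eqref{sym}. Therefore \emph{every solution of Eq.~\eqref{FE} satisfies}
\begin{equation}\label{force}
{}^0\nabla_\nu T_\mu{}^\nu=f_\mu,\qquad f_\mu:=\frac1{4\kappa}\big(C\cdot\nabla_\mu N-N\cdot\nabla_\mu C\big).
\end{equation}

A supplementary force of this form is known in premetric electrodynamics~\cite{HO} and premetric teleparallel gravity~\cite{IHO}. What matters for NLG is that $f_\mu$ must vanish in vacuum, and wherever matter is conserved, although the nonlocal constitutive laws do not make it vanish identically.

\section{Conformally Flat Spacetimes}

On a connected open subset of $\mathbb R^n$, consider the frames of Ref.~\cite{BM},
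\begin{equation}\label{cf}
e_\mu{}^{\hat\alpha}=F^{-1}\delta_\mu^\alpha,\qquad ds^2=F^{-2}\eta_{\mu\nu}dx^\mu dx^\nu,\qquad F=e^{-U}>0.
\end{equation}
With $F_\alpha:=\partial_\alpha F$, Eq.~\eqref{aux} gives
\begin{equation}
C_{\hat\alpha\hat\beta\hat\gamma}=-(F_\alpha\eta_{\beta\gamma}-F_\beta\eta_{\alpha\gamma}),\qquad X=\fC=-(n-2)\,C.
\end{equation}
The law~\eqref{new} preserves this algebraic form:
\begin{equation}\label{Y}
H_{\hat\alpha\hat\beta\hat\gamma}=(n-2)(Y_\alpha\eta_{\beta\gamma}-Y_\beta\eta_{\alpha\gamma}),\qquad Y_\alpha:=(1+\bK)F_\alpha.
\end{equation}
In this section the indices of $Y_\alpha$, $F_\alpha$, $x^\alpha$ and constant vectors are moved with $\eta_{\alpha\beta}$. The ingredients of Eq.~\eqref{E} are
\begin{align}
\sqrt{-g}\,H^{\nu\beta}{}_{\hat\gamma}&=(n-2)F^{2-n}(Y^\nu\delta^\beta_\gamma-Y^\beta\delta^\nu_\gamma),\\
C_{\mu\rho\sigma}H^{\nu\rho\sigma}&=-(n-2)\big[(n-2)F_\mu Y^\nu+\delta^\nu_\mu\,Y^\rho F_\rho\big].
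\end{align}
The terms in $F_\mu Y^\nu$ cancel, and we obtain
\begin{equation}\label{Ecf}
\cE_\mu{}^\nu=(n-2)\Big[F\,\partial_\mu Y^\nu-\delta^\nu_\mu\Big(F\,\partial_\rho Y^\rho-\frac{n-1}2\,Y^\rho F_\rho\Big)\Big].
\end{equation}
The overall factor accounts for the triviality of the 2D theory.

Let $n\ge3$ and $T_{\mu\nu}=0$. The trace-free part of Eq.~\eqref{FE} says that $\partial_\mu Y^\nu=\alpha\,\delta^\nu_\mu$ for some function $\alpha$. Second derivatives commute, so $\delta^\nu_\mu\partial_\rho\alpha=\delta^\nu_\rho\partial_\mu\alpha$, and $\alpha$ is constant. Inserting this in the trace, we find that the vacuum equations are \emph{equivalent} to
\begin{equation}\label{red}
Y^\mu=\alpha x^\mu+b^\mu,\qquad Y^\mu F_\mu=2\alpha F-\hat\Lambda,\qquad\hat\Lambda:=\frac{2\Lambda}{(n-1)(n-2)},
\end{equation}
for some constants $\alpha$ and $b^\mu$. In particular, the Lie derivative of the metric along $Y^\mu\partial_\mu$ is
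\begin{equation}
\mathcal L_Yg=2\big(\hat\Lambda/F-\alpha\big)\,g.
\end{equation}
Thus, \emph{for $\Lambda=0$ and any kernel, $Y$ is a Killing vector or a homothetic Killing vector}. It is nonzero unless $N=-\fC$ everywhere.

The kernel of NLG is normally required to have a reciprocal~\cite{Book,M22}. To go further we assume only a weak form of invertibility:
\begin{equation}\label{inv}
(1+\bK)(c^\mu F_\mu)=0\quad\Longrightarrow\quad c^\mu F_\mu=0\qquad\text{for constant }c^\mu.
\end{equation}
There are two cases.

\subsection{$\alpha=0$}

By Eqs.~\eqref{Y} and~\eqref{inv}, $c^\mu F_\mu=0$ whenever $c^\mu b_\mu=0$. If $b=0$, then $F$ is constant. Otherwise $F_\mu=\zeta\,b_\mu$ for a function $\zeta$ with $\zeta\,b^\mu b_\mu=-\hat\Lambda$.

If $b$ is not null, $\zeta$ is constant. Then $F$ is affine and the metric has constant curvature $-F^\mu F_\mu$, which vanishes when $\Lambda=0$. As a check, $n=4$, $F=\lambda t$ and $\Lambda=3\lambda^2$ reduce Eq.~\eqref{red} to $\bK1=0$, the condition for de Sitter spacetime found in Ref.~\cite{M22}.

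If $b$ is null, then $\Lambda=0$ and, locally,
\begin{equation}\label{cpw}
ds^2=F(u)^{-2}(-2\,du\,dv+d\mathbf y^2),\qquad u=b_\mu x^\mu.
\end{equation}
This is a plane wave. The $n(n-1)/2$ Poincar\'e generators that annihilate $u$ are Killing vectors, and $2v\,\partial_v+\mathbf y\cdot\partial_{\mathbf y}$ is a proper homothety.

\subsection{$\alpha\ne0$}

A shift of the origin removes $b^\mu$, and Eq.~\eqref{red} gives
\begin{equation}\label{hom}
F=\frac{\hat\Lambda}{2\alpha}+\mathcal F,\qquad x^\mu\partial_\mu\mathcal F=2\mathcal F.
\end{equation}
For $\Lambda=0$ the spacetime is self-similar, with $e^U$ homogeneous of degree $-2$. This is the very form proposed for 2D in Ref.~\cite{BM}.

Conversely, let $F$ have the form~\eqref{hom} with nonsingular Hessian, so that the $F_\mu$ are linearly independent on every open set. Choose a partition of unity $\pi_j$ so fine that, for each $j$, some nonzero bump function $w_j\ge0$ is supported in the chronological past of every event of $\operatorname{supp}\pi_j$. The Gram matrices $(\mathsf M_j)_{\mu\nu}=\int w_jF_\mu F_\nu\sqrt{-g}\,d^nx$ are invertible. The smooth causal kernel
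\begin{equation}\label{ker}
\cK(x,x')=\sum_j\pi_j(x)\,[\alpha x_\mu-F_\mu(x)]\,(\mathsf M_j^{-1})^{\mu\nu}\,F_\nu(x')\,w_j(x')
\end{equation}
gives $(1+\bK)F_\mu=\alpha x_\mu$, so Eqs.~\eqref{red} and~\eqref{inv} hold.

We have proved the following. \emph{For $n\ge3$, every vacuum solution of the form~\eqref{cf} that obeys Eqs.~\eqref{new} and~\eqref{inv} has constant curvature, is a plane wave~\eqref{cpw}, or has the form~\eqref{hom}. If $\Lambda=0$, it always has a proper homothetic Killing vector. Every $F$ of the form~\eqref{hom} with nonsingular Hessian occurs for some causal kernel.}

\section{Static Spherical Bodies}

From now on $n=4$ and $\Lambda=0$. A static spherical spacetime has conformally flat spatial sections,
\begin{equation}\label{iso}
ds^2=-e^{2A(r)}dt^2+e^{2B(r)}d\mathbf x^2,\qquad e^{\hat0}=e^Adt,\quad e^{\hat\imath}=e^Bdx^i,
\end{equation}
where we again take the preferred observers to be at rest. The linearization of this frame is the one used in the Newtonian regime of NLG. The matter has density $\rho$, radial pressure $P_r$ and tangential pressure $P_t$. We do not assume that it is conserved, and of $N$ we assume only that it is independent of time.

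For a fixed frame, $\cE[H]$ is linear in $H$, and it is unaffected by constant Lorentz transformations of the frame. Rotations, reflections and time reversal preserve $T_{\mu\nu}$, and they preserve the frame~\eqref{iso} up to such transformations. The average of $H$ over this compact group therefore satisfies $\cE_{\mu\nu}[H]=\kappa T_{\mu\nu}$ as well. As no constitutive law will be used, we may replace $H$ by its average. With $n_i=x^i/r$, the independent nonzero components are then
\begin{align}
C_{i0}{}^0&=A'n_i,& C_{ij}{}^k&=B'(n_i\delta^k_j-n_j\delta^k_i),\\
H_{i0}{}^0&=-2p\,n_i,& H_{ij}{}^k&=-s\,(n_i\delta^k_j-n_j\delta^k_i),
\end{align}
for two functions $p(r)$ and $s(r)$. In GR, $p=B'$ and $s=A'+B'$. It follows that
\begin{align}
\sqrt{-g}\,H^{0i}{}_{\hat0}&=2e^Bp\,n_i,&
\sqrt{-g}\,H^{jk}{}_{\hat\imath}&=-e^As\,(n_j\delta_{ki}-n_k\delta_{ji}),\\
e^{2B}C_{0\rho\sigma}H^{0\rho\sigma}&=-2A'p,&
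e^{2B}C_{i\rho\sigma}H^{j\rho\sigma}&=-(2A'p+B's)\,n_in_j-B's\,\delta_{ij},
\end{align}
and $e^{2B}C\cdot H=-4(A'p+B's)$. The field equations become
\begin{align}
2p'+\Big(\frac4r+A'+2B'\Big)p-B's&=-\kappa e^{2B}\rho,\label{tt}\\
\Big(\frac2r+B'\Big)s+A'p&=\kappa e^{2B}P_r,\label{rr}\\
s'+\Big(\frac1r+A'\Big)s-A'p&=\kappa e^{2B}P_t.\label{thth}
\end{align}

These are three equations for the two functions $p$ and $s$, which can therefore be eliminated. Define
\begin{equation}
\sigma:=r^3e^{A+B}s,\qquad GM:=r^2e^{A+B}(s-p).
\end{equation}
The combinations \eqref{rr}$+$\eqref{thth} and $\frac12[\text{\eqref{rr}}-\text{\eqref{tt}}]+\text{\eqref{thth}}$ give, respectively,
\begin{equation}\label{charges}
\sigma'=\kappa r^3e^{A+3B}(P_r+P_t),\qquad M'=4\pi r^2e^{A+3B}(\rho+P_r+2P_t).
\end{equation}
Both $\sigma$ and $M$ vanish at a regular center. Hence $M$ is the Tolman mass~\cite{Tol} of the ordinary matter alone. The remaining equation~\eqref{rr} reads
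\begin{equation}\label{first}
\sigma\,(2+rB')-rA'\,(GMr-\sigma)=\kappa r^4e^{A+3B}P_r.
\end{equation}
The nonlocality tensor has disappeared from Eqs.~\eqref{charges} and~\eqref{first}.

Suppose that the body has a regular center and finite extent, that $\rho,P_r,P_t\ge0$, and that the pressures do not both vanish identically. Then $\sigma$ and $M$ are positive constants outside it. Setting $m:=2\sigma/(GM)$, we conclude that \emph{for any time-independent $N$, and hence irrespective of the kernel and the constitutive law, the field~\eqref{iso} outside such a body satisfies exactly}
\begin{equation}\label{kepler0}
(2r-m)\,rA'=m\,(2+rB'),\qquad m=\text{constant}>0.
\end{equation}
The Schwarzschild metric satisfies this relation with $m=GM$.

To interpret it, let $R=re^B$ be the areal radius, and let $\gamma:=1+rB'$ be the derivative of $R$ with respect to proper radial distance. Where $\gamma>0$, the preferred observers assign to a circular geodesic the speed $v$ given by $v^2=rA'/\gamma$. Therefore
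\begin{equation}\label{kepler}
v^2=\frac m{2r-m}\Big(1+\frac1\gamma\Big).
\end{equation}
Suppose that $|\gamma-1|\le\delta<1$ between two exterior circular orbits at $r_1<r_2$. Then $2r_1>m$ and $(2r_1-m)/(2r_2-m)\le r_1/r_2$. Since $d\ln R=\gamma\,d\ln r$, we obtain
\begin{equation}\label{bound}
\frac{v_2^2}{v_1^2}\le\frac{1+\delta}{1-\delta}\,\frac{r_1}{r_2}\le\frac{1+\delta}{1-\delta}\Big(\frac{R_1}{R_2}\Big)^{1/(1+\delta)}.
\end{equation}

Thus \emph{the exterior rotation curve is Keplerian wherever space is nearly flat}. Linearized NLG predicts instead that $Rv^2$ grows by a factor of about $12$ outside a compact source~\cite{Vir}, while $\gamma=1-v^2$ stays within about $10^{-6}$ of unity at galactic speeds. No exact solution of the class considered here can behave in this way.

\section{Weak Fields Without Spatial Symmetry}

We now drop spherical symmetry and the special choice of frame. Write $e_\mu{}^{\hat\alpha}=\delta^\alpha_\mu+\epsilon\,\psi^\alpha{}_\mu$ and $h_{\mu\nu}=2\psi_{(\mu\nu)}$. In this section $C$, $\fC$, $X$, $N$, $T_{\mu\nu}$ and the curvature denote first-order coefficients, so that~\cite{Lin}
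\begin{equation}\label{lin}
C_{\mu\nu\rho}=\partial_\mu\psi_{\rho\nu}-\partial_\nu\psi_{\rho\mu},\qquad{}^0G_{\mu\nu}=\partial_\beta\fC_\nu{}^\beta{}_\mu.
\end{equation}
Let $\psi$ be smooth and stationary, with $\partial^j\psi=O(r^{-a-j})$ for $j=0,1,2$ and some $a>1/2$. The source is $T_{\mu\nu}=\rho(\mathbf x)\,\delta^0_\mu\delta^0_\nu$, where $\rho\ge0$ is smooth, compactly supported and not identically zero.

For stationary fields both constitutive laws linearize to a spatial convolution, $N=\chi*X$. Here $\chi\in L^1(\mathbb R^3)$ is the time integral of the Minkowski kernel. Its reciprocal $q$ is defined by $\chi+q+\chi*q=0$. We assume that
\begin{equation}\label{q}
q=q(r)>0,\qquad\int e^{\mu r}q\,d^3x<\infty\quad\text{for some }\mu>0.
\end{equation}
This includes the kernels used in the comparison with observation~\cite{RM,M22},
\begin{equation}
q_1=\frac{1+\mu_0(a_0+r)}{4\pi\lambda_0\,r\,(a_0+r)}\,e^{-\mu_0r},\qquad q_2=\frac r{a_0+r}\,q_1.
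\end{equation}

Put $Z_\mu:=\hat p\,\chi*\check C_\mu$. As $C_{[\alpha\beta\gamma]}$ is an exact form, $\partial_\mu Z^\mu=0$, and the linearized equations are
\begin{equation}
{}^0G_{\mu\nu}+\chi*{}^0G_{\mu\nu}+\partial_\mu Z_\nu=\kappa T_{\mu\nu}.
\end{equation}
Their antisymmetric part makes $Z$ closed. A stationary, square-integrable covector that is closed and divergence-free vanishes. Hence
\begin{equation}\label{linsol}
N=\chi*\fC,\qquad{}^0G_{\mu\nu}=\kappa\,(\rho+\rho_D)\,\delta^0_\mu\delta^0_\nu,
\end{equation}
where $\rho_D:=q*\rho>0$ is the density of effective dark matter.

We call such a solution a \emph{weak-field limit} if, for a sequence $\epsilon\to0$, there are exact solutions $(e_\epsilon,N_\epsilon,T_\epsilon)$ of Eq.~\eqref{FE} with
\begin{equation}\label{limit}
\epsilon^{-1}(e_\epsilon-\delta)\to\psi\ \text{ in }C^2,\qquad\epsilon^{-1}N_\epsilon\to N\ \text{ in }C^1
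\end{equation}
on the compact subsets of some slab $|t|<t_0$. The second condition says that the linearized constitutive law is a valid approximation. The exact solutions need not be stationary. In particular, the definition allows the Newtonian scaling, in which masses are of order $\epsilon$ and internal velocities of order $\epsilon^{1/2}$.

Equations~\eqref{force} and~\eqref{limit} imply that
\begin{equation}\label{flim}
\epsilon^{-2}\;{}^0\nabla_\nu(T_\epsilon)_\mu{}^\nu\ \to\ f_\mu=\frac1{4\kappa}\big(C\cdot\partial_\mu N-N\cdot\partial_\mu C\big).
\end{equation}
The limit depends only on the linear solution, and not on how the kernel is continued to curved spacetime. It is a quadratic obstruction of the kind familiar from linearization instability in GR~\cite{BD}.

\subsection{Arbitrary Frames}

The linear equations leave part of $\psi_{[\mu\nu]}$ undetermined, and this part enters $f_\mu$. We remove it by testing with the dilation $D:=x^j\partial_j$, as in Derrick's scaling argument~\cite{Der}.

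Let a tilde denote the spatial Fourier transform, and let $k=|\mathbf k|$. Since $(1+\tilde\chi)(1+\tilde q)=1$ and $\tilde\chi$ is bounded, Eq.~\eqref{q} shows that $\tilde\chi$ is real, radial and smooth, with bounded derivative $\tilde\chi'=-\tilde q'/(1+\tilde q)^2$. By the falloff conditions, $C$, $\partial_jC$ and $DC$ are square integrable. So is $DN$, because
\begin{equation}
\widetilde{DN}=\tilde\chi\,\widetilde{D\fC}-k\tilde\chi'\,\tilde\fC.
\end{equation}
In $\int(C\cdot DN-N\cdot DC)\,d^3x$, the contribution of $\tilde\chi\,\widetilde{D\fC}$ cancels that of $N\cdot DC$, by Eq.~\eqref{sym} and the reality of $\tilde\chi$. Parseval's formula then gives
\begin{equation}\label{par}
4\kappa\int x^jf_j\,d^3x=-\int k\tilde\chi'\;\tilde C^*\cdot\tilde\fC\,\frac{d^3k}{(2\pi)^3}.
\end{equation}

For $k\ne0$, Eq.~\eqref{lin} yields
\begin{equation}
\tilde C^*\cdot\tilde\fC=2\,\tilde\psi^*_{\mu\nu}\,{}^0\tilde G^{\mu\nu}=\tilde h^*_{\mu\nu}\,{}^0\tilde G^{\mu\nu},
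\end{equation}
in which $\psi_{[\mu\nu]}$ no longer appears. The linearized Ricci tensor is $-\frac12\Delta h_{\mu\nu}$ plus a symmetrized gradient, where $\Delta$ is the Laplacian. Thus $\tilde h_{\mu\nu}=2k^{-2}\,{}^0\tilde R_{\mu\nu}$ up to a term $k_{(\mu}w_{\nu)}$, which drops out because $k_\mu\,{}^0\tilde G^{\mu\nu}=0$. By Eq.~\eqref{linsol}, ${}^0R_{00}=\frac12\,{}^0G_{00}$ and
\begin{equation}
\tilde C^*\cdot\tilde\fC=\kappa^2k^{-2}(1+\tilde q)^2\,|\tilde\rho|^2.
\end{equation}
Finally, the positive integrable function $W(r):=\int_r^\infty r'q(r')\,dr'$ satisfies $\partial_jW=-x_jq$, so that $\tilde W=-\tilde q'/k$. Equation~\eqref{par} becomes
\begin{equation}\label{virial}
\int x^jf_j\,d^3x=-2\pi G\iint W(|\mathbf x-\mathbf y|)\,\rho(\mathbf x)\,\rho(\mathbf y)\,d^3x\,d^3y<0.
\end{equation}

Hence $f_\mu$ cannot vanish identically. By Eq.~\eqref{flim}, \emph{for a kernel obeying Eq.~\eqref{q}, none of these linearized fields, whatever the shape of the body and the choice of $\psi_{[\mu\nu]}$, is a weak-field limit of exact solutions with ${}^0\nabla_\nu T^{\mu\nu}=0$.} This covers perfect fluids obeying the Euler equations and collisionless particles moving on geodesics.

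\subsection{The Newtonian Frame}

In NLG one may also allow matter to exchange momentum with the effective dark matter. This does not help for the standard frame $\psi_{\mu\nu}=-\Phi\,\delta_{\mu\nu}$. Here $\Phi=\Psi+q*\Psi$, and $\Psi$ is the ordinary Newtonian potential of $\rho$. Using subscripts for derivatives, we have
\begin{equation}
C_{i00}=-\Phi_i,\qquad C_{ijk}=\Phi_j\delta_{ik}-\Phi_i\delta_{jk},\qquad C_i=\Phi_i.
\end{equation}
For two such frames, with potentials $\Phi$ and $\Phi'$, Eq.~\eqref{sym} gives $C'\cdot\fC=4\Phi'_i\Phi_i$. Moreover, $H$ is the auxiliary torsion built from $\Psi$. Therefore
\begin{equation}\label{fN}
\kappa f_j=\Phi_i\Psi_{ij}-\Psi_i\Phi_{ij}.
\end{equation}
Outside a spherical body of mass $M$, for example, $f_r=-GM\rho_D/(2r^2)$. This is a force density in a region that contains no matter.

For a body of any shape, let $\rho$ be supported in $r\le r_0$, and put $\Xi:=q*\Psi-\Psi\int q\,d^3x$. The functions $\Psi_i$ are bounded, and they are harmonic for $r>r_0$. Their mean value property gives
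\begin{equation}\label{decay}
|\partial\Xi(\mathbf x)|\le2\sup|\partial\Psi|\int_{|\mathbf y|\ge r-r_0}q\,d^3y=O(e^{-\mu r}).
\end{equation}
Suppose that $f_j=0$ outside some ball. Since $\Phi-\Xi$ is a constant multiple of $\Psi$, Eq.~\eqref{fN} becomes the transport equation
\begin{equation}
\Psi_i\,\partial_i\Xi_j=\Psi_{ij}\,\Xi_i.
\end{equation}
Let $l$ be arc length along an integral curve of the gradient of $\Psi$. For large $r$ the monopole dominates $\Psi$, so $dr/dl\ge1/2$ and the operator norm of $\Psi_{ij}/|\partial\Psi|$ is at most $3/r$. The curve therefore runs to infinity, and $r^6|\partial\Xi|$ does not decrease along it. By Eq.~\eqref{decay}, $\partial\Xi=0$ for all large $r$. This contradicts $\Delta\Xi=4\pi G\rho_D>0$ for $r>r_0$.

Thus \emph{the standard Newtonian field of NLG is not a weak-field limit of any exact solutions whose matter is confined to a fixed ball, whether or not that matter is conserved.}

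\section{Plane Waves: An Illustrative Example}

The kernel~\eqref{ker} was adapted to the spacetime. We now show that curved vacuum solutions also exist for a prescribed kernel of the type suggested in Refs.~\cite{Lin,BM}, namely
\begin{equation}\label{univ}
\cK(x,x')=\cK_M(\xi),\qquad\xi_{\hat\alpha}=e^\mu{}_{\hat\alpha}(x)\,\partial_\mu\Omega(x,x').
\end{equation}
Here $\cK_M$ is any integrable function on $\mathbb R^4$ that vanishes outside the future cone.

Take the frame $(du\pm dv)/\sqrt2$, $E(u)\,d\mathbf y$, with metric $-2\,du\,dv+|E\,d\mathbf y|^2$. The $2\times2$ matrix $E$ solves $\dot E=SE$, $E(0)=I$, where $S(u)$ is symmetric and vanishes for $u\le0$. Regard $S$ as a transverse tensor, and set $\ell=du$ and $\theta=\tr S$. Then $\check C_\mu=0$ and
\begin{equation}
C_{\mu\nu\rho}=\ell_\mu S_{\nu\rho}-\ell_\nu S_{\mu\rho},\qquad\fC_{\mu\nu\rho}=C_{\mu\nu\rho}-\theta\,(\ell_\mu g_{\nu\rho}-\ell_\nu g_{\mu\rho}).
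\end{equation}
By Eq.~\eqref{new}, $H$ is obtained from $\fC$ on replacing $S$ by $\bar S:=(1+\bK)S$ and $\theta$ by $\bar\theta:=\tr\bar S$.

Along a geodesic between events with $u'<u$, the coordinate $u$ is affine and $E^TE\,d\mathbf y/du$ is constant. Let $\mathsf P$ be the mean of $(E^TE)^{-1}$ over $[u',u]$. It is positive definite, so the geodesic exists and is unique, and one finds the known world function~\cite{Fri}
\begin{equation}
\Omega=-(u-u')(v-v')+\tfrac12(\mathbf y-\mathbf y')^T\mathsf P^{-1}(\mathbf y-\mathbf y').
\end{equation}
Thus $\xi^u=u-u'$, $\xi^\perp=E(u)^{-T}\mathsf P^{-1}(\mathbf y-\mathbf y')$, and $\xi^v-(v-v')$ is independent of $v'$. Changing the integration variables from $x'$ to $\xi$, we get
\begin{equation}
\bar S(u)=S(u)+\int_0^uK(w)\,\mathcal J(u,u-w)\,S(u-w)\,dw.
\end{equation}
Here $K\in L^1$ is the integral of $\cK_M$ over the null plane $\xi^u=w$, and $\mathcal J(u,u')=\det[E(u)E(u')\mathsf P]$.

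All fields therefore depend on $u$ alone. Since $\ell_\beta H^{\nu\beta}{}_\gamma=-\bar\theta\,\ell^\nu\ell_\gamma$, the first term of Eq.~\eqref{E} is $-(d\bar\theta/du+\theta\bar\theta)\,\ell_\mu\ell^\nu$. Moreover, $C_{\mu\rho\sigma}H^{\nu\rho\sigma}=[\tr(S\bar S)-\theta\bar\theta]\,\ell_\mu\ell^\nu$. The sixteen vacuum equations reduce to the single equation
\begin{equation}\label{ray}
\frac{d\bar\theta}{du}+\tr(S\bar S)=0.
\end{equation}

Prescribe the shear $\Sigma=S-\frac12\theta I$ as any smooth, symmetric, trace-free matrix that vanishes for $u\le0$. Equation~\eqref{ray} is then the fixed-point problem
\begin{equation}\label{fix}
\theta(u)=-\int_0^uK(w)\,\mathcal J(u,u-w)\,\theta(u-w)\,dw-\int_0^u\tr(S\bar S)\,du'.
\end{equation}
For $L\le1$, consider the Banach space of $C^2$ functions on $(-\infty,L]$ that vanish for $u\le0$, with norm $\sup|\ddot\theta|$. On its unit ball, $E$, $E^{-1}$, $\mathcal J$ and $\bar S$ are bounded in $C^2$ and Lipschitz in $\theta$, uniformly in $L$. The first term of Eq.~\eqref{fix} can be differentiated under the integral sign without boundary terms, so its norm and Lipschitz constant are $O(\int_0^L|K|\,dw)$. Those of the second term are $O(L)$, because integration has norm at most $L$ on this space. For small $L$, Eq.~\eqref{fix} is therefore a contraction of the unit ball.

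Hence, \emph{for every kernel~\eqref{univ} and every such shear, there are $L>0$ and an exact vacuum solution with a $C^3$ frame on $u<L$.} This region contains the entire past of each of its events. The curvature is given by $-(\dot S+S^2)$, so the solution is flat only if $S\equiv0$.

\section{Discussion}

In GR the Bianchi identity makes the field equations compatible with the conservation of matter. In NLG this compatibility requires the additional conditions $f_\mu=0$. Plane waves satisfy them. For conformally flat frames, the vacuum equations with $\Lambda=0$ force the kind of symmetry that Bini and Mashhoon anticipated, and they do so in all dimensions $n\ge3$. For isolated bodies, the nonlinear equations conflict with the effective dark matter of the linear theory.

These results have definite limits. The classification of Section~3 concerns the frames~\eqref{cf} and has not been proved for the older law~\eqref{old}. The Kepler law assumes the frame~\eqref{iso}. Section~5 does not treat frames that are time dependent at first order or that are not weak perturbations of an inertial frame. Nor does it exclude a nonstandard $\psi_{[\mu\nu]}$ combined with nonconserved matter. In that case, however, Eq.~\eqref{virial} shows that matter feels an extra force of Newtonian order, which is absent from the equations of motion used in Refs.~\cite{RM,Vir}.

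The modified Newtonian force law can still be studied as a phenomenological model; what fails is its derivation from Eq.~\eqref{FE}. Since Eq.~\eqref{kepler} does not involve the constitutive law, flat exterior rotation curves in weak fields of the form~\eqref{iso} would require a change in the field equations themselves.

\end{document}
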